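\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\ztwo}{\mathcal{Z}_{2}^{m,n}}
\newcommand{\Inot}{\mathcal{I}_0}
\newcommand{\T}{\mathsf{T}}

\begin{document}

\title[Hilbert series of jets of rank one matrices]{Hilbert series of first order jets of rank one matrices: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ghorpade, Jonov and Sethuraman proved that passing from the variety of $m\times n$ matrices of rank at most one to the principal component of its first jet scheme squares the Hilbert series. We give a short, self-contained proof that works in every characteristic. The three-term Pl\"ucker relation provides the coordinate ring of the principal component with a basis of two-rowed standard monomials, and a single reflection argument counts them. The multiplicity, the Cohen--Macaulay property, the $a$-invariant and the Gorenstein criterion are recovered as corollaries.
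\end{abstract}

\maketitle

\section{Introduction}

Fix integers $2\le m\le n$ and an algebraically closed field $\F$ of any characteristic. The $m\times n$ matrices over $\F$ of rank at most one form a variety $\ztwo$, cut out by the $2\times2$ minors. Each such matrix is a product $uv^{\T}$ of a column and a row, so the coordinate ring of $\ztwo$ is spanned by the monomials that have the same degree in $u_1,\dots,u_m$ as in $v_1,\dots,v_n$. Its Hilbert function and Hilbert series are therefore
\begin{equation}\label{base}
h(s)=\binom{m+s-1}{s}\binom{n+s-1}{s}
\qquad\text{and}\qquad
H(z)=\sum_{s\ge0}h(s)z^s .
\end{equation}
For the corresponding formula in higher rank, see \cite{CH}.

A first order jet on $\ztwo$ is a pair $(X,Y)$ of $m\times n$ matrices such that the $2\times2$ minors of $X+tY$ vanish modulo $t^2$. The jets for which $X$ is a smooth point, that is, $X\neq0$, form a smooth irreducible variety. Its closure $Z_0$ in $\Aff^{2mn}$ is the \emph{principal component} of the jet scheme. We write $\Inot$ for the ideal of $Z_0$ in $R=\F[x_{i,j},y_{i,j}]$, where all $2mn$ variables have degree one.

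The study of these jet schemes was begun by Ko\v{s}ir and Sethuraman \cite{KS1}, who found a Gr\"obner basis of $\Inot$ in \cite{KS2}. Jonov \cite{Jonov} constructed a shelling of the resulting simplicial complex and concluded that $R/\Inot$ is Cohen--Macaulay. Building on both results, Ghorpade, Jonov and Sethuraman \cite[Thm.~18]{GJS} proved that the Hilbert series of $R/\Inot$ is $H(z)^2$. They determine the corners of the shelling, enumerate nonintersecting lattice paths by their turns, and then simplify a long succession of binomial sums. They also asked about larger minors and jets of higher order. After further special cases had been treated (see, e.g., \cite{CXZ}), Xu and Zuo \cite{XZ} recently answered this question for all ranks and orders in characteristic zero. Their argument degenerates a power of the base variety to the principal component. It draws on nilpotent orbit closures, a deformation of the Springer resolution, the first fundamental theorem for matrix invariants, and the linear reductivity of the general linear group.

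Our purpose is to prove the theorem of \cite{GJS}, over every $\F$, with none of these tools. We regard a jet of the pair $(u,v)$ as a list of $m+n$ vectors in the plane. After a change of sign, the entries of $Y$ become determinants, or \emph{brackets}, of pairs of these vectors. The main observation is that $R/\Inot$ is then spanned by \emph{all} products of brackets and first coordinates that use the first $m$ vectors as often as the last $n$. In other words, $Z_0$ is the quotient of the cone over the Grassmannian of $2$-planes in $\F^{m+n+1}$ by a one-dimensional torus. Counting standard monomials now gives
$$
\dim_{\F}(R/\Inot)_d=\sum_{s=0}^d h(s)h(d-s)
$$
directly in this form, with nothing to simplify.

The individual techniques are not new. The three lemmas of Section~\ref{sec:prelim} are classical, and we include their proofs so that the main theorem rests on no quoted result. The parametrization in Lemma~\ref{param} is also the starting point of \cite{XZ}. The use of the Pl\"ucker relation in Proposition~\ref{balanced} is adapted from the proof of Kempe's theorem by Howard, Millson, Snowden and Vakil \cite[\S2]{HMSV}. Among related results, Higashitani \cite{Hig} found a SAGBI basis for the smaller algebra generated by the brackets that represent the entries of $Y$, and Linshaw and Song \cite{LS} constructed standard monomial bases for the arc spaces of determinantal varieties. Our argument treats only rank one and order one, and we do not know whether the general theorem of \cite{XZ} has an equally elementary proof.

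\section{Binomials and Brackets}\label{sec:prelim}

This section contains a closed form for $H(z)$, a basis for spaces of bracket polynomials, and a count of that basis. Jets play no role in it.

\subsection{Binomials}
The following case of Euler's hypergeometric transformation is needed only to write the final answer as a rational function.

\begin{lemma}\label{euler}
We have
$$
H(z)=\frac{\sum_{e=0}^{m-1}\binom{m-1}{e}\binom{n-1}{e}z^e}{(1-z)^{m+n-1}}.
$$
\end{lemma}

\begin{proof}
Let $f(z)=z^{m-1}(1-z)^{-n}$. Termwise differentiation of its power series gives $H(z)=f^{(m-1)}(z)/(m-1)!$. By Taylor's formula in $\Q(z)[[t]]$, it follows that $(1-z)^{m-1}H(z)$ is the coefficient of $t^{m-1}$ in
$$
f\bigl(z+(1-z)t\bigr)=\frac{\bigl(t+z(1-t)\bigr)^{m-1}}{(1-z)^n(1-t)^n}
=\frac1{(1-z)^{n}}\sum_{e=0}^{m-1}\binom{m-1}{e}\frac{z^e\,t^{m-1-e}}{(1-t)^{n-e}}.
$$
The coefficient of $t^e$ in $(1-t)^{-(n-e)}$ is $\binom{n-1}{e}$, which gives the formula.
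\end{proof}

\subsection{Brackets}
Put $N=m+n$ and let $S=\F[a_1,\dots,a_N,b_1,\dots,b_N]$ be a polynomial ring. Set $a_{N+1}=0$ and $b_{N+1}=1$, and define
$$
[p,q]=a_pb_q-a_qb_p\qquad(1\le p,q\le N+1).
$$
Thus $[q,p]=-[p,q]$ and $[p,N+1]=a_p$. Expanding both sides verifies the Pl\"ucker relation
\begin{equation}\label{plucker}
[p,q][r,s]=[p,r][q,s]-[p,s][q,r].
\end{equation}

A \emph{bracket monomial} is a product of brackets $[p,q]$ with $p<q$. Its \emph{content} is the multiset of the indices that occur in it, with $N+1$ omitted. For a finite multiset $\mu$ with elements in $\{1,\dots,N\}$, let $G_\mu\subseteq S$ be the linear span of the bracket monomials of content $\mu$. The elements of $G_\mu$ are homogeneous in each pair $a_p,b_p$, of degree equal to the multiplicity of $p$ in $\mu$. Hence the sum of the spaces $G_\mu$ is direct.

An \emph{array} of content $\mu$ and shape $(k,e)$ is a pair of weakly increasing sequences
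$$
P=(p_1,\dots,p_k),\qquad Q=(q_1,\dots,q_e)
$$
whose entries together make up $\mu$. It is \emph{standard} if $k\ge e$ and $p_c<q_c$ for $1\le c\le e$. To a standard array we attach the bracket monomial
$$
[P,Q]=[p_1,q_1]\cdots[p_e,q_e]\,a_{p_{e+1}}\cdots a_{p_k}.
$$
The next lemma is the simplest case of the standard basis theorem of Young and Hodge \cite{Hodge}; see also \cite[Ch.~3]{Stu}.

\begin{lemma}\label{basis}
The elements $[P,Q]$, where $(P,Q)$ runs over the standard arrays of content $\mu$, form a basis of $G_\mu$.
\end{lemma}

\begin{proof}
If a bracket monomial contains a nested pair $[p,s][q,r]$ with $p<q<r<s$, use \eqref{plucker} to replace this pair by $[p,r][q,s]-[p,q][r,s]$. The content is unchanged. The sum of $(j-i)^2$ over all factors $[i,j]$ drops by $2(q-p)(s-r)$ in the first term and by $2(r-p)(s-q)$ in the second, so the process terminates. Thus $G_\mu$ is spanned by bracket monomials without nested pairs. When the factors of such a monomial are listed lexicographically, both their first indices and their second indices increase weakly. Deleting the second indices equal to $N+1$ exhibits the monomial as some $[P,Q]$.

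In the lexicographic order with $a_1>\dots>a_N>b_1>\dots>b_N$, the leading term of $[P,Q]$ is $a_{p_1}\cdots a_{p_k}b_{q_1}\cdots b_{q_e}$. This term determines $(P,Q)$, so the $[P,Q]$ are linearly independent.
\end{proof}

\subsection{Standard Arrays}
We count standard arrays by the reflection principle, in the form used for two lattice paths by Gessel and Viennot \cite{GV}. The telescoping sum that results is familiar from the Cayley--Sylvester count of seminvariants of binary forms.

\begin{lemma}\label{count}
Suppose that $\mu$ has $2d$ elements. The number of standard arrays of content $\mu$, of all shapes together, equals the number of arrays of content $\mu$ and shape $(d,d)$, standard or not.
\end{lemma}

\begin{proof}
All arrays below have content $\mu$. Let $\nu_e$ be the number of those of shape $(2d-e,e)$. The array with $e=0$ is standard. We claim that for $1\le e\le d$, exactly $\nu_{e-1}$ arrays of shape $(2d-e,e)$ are nonstandard. The number of standard arrays is then $\nu_0+\sum_{e=1}^d(\nu_e-\nu_{e-1})=\nu_d$, as required.

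Given a nonstandard array $(P,Q)$ of this shape, let $c$ be the least index with $q_c\le p_c$. Exchange the first $c-1$ entries of $P$ with the first $c$ entries of $Q$:
$$
P'=(q_1,\dots,q_c,\,p_c,\dots,p_{2d-e}),\qquad
Q'=(p_1,\dots,p_{c-1},\,q_{c+1},\dots,q_e).
$$
Both sequences increase weakly, since $q_c\le p_c$ and $p_{c-1}<q_{c-1}\le q_{c+1}$. (Here and below, inequalities involving absent entries are to be ignored.) So $(P',Q')$ is an array of shape $(2d-e+1,e-1)$. It determines $c$: this is the least index with $p'_c\le q'_c$, or $e$ if there is no such index.

Conversely, take any array $(P',Q')$ of shape $(2d-e+1,e-1)$, define $c$ by this rule, and undo the exchange:
$$
P=(q'_1,\dots,q'_{c-1},\,p'_{c+1},\dots,p'_{2d-e+1}),\qquad
Q=(p'_1,\dots,p'_c,\,q'_c,\dots,q'_{e-1}).
$$
These sequences increase weakly, since $q'_{c-1}<p'_{c-1}\le p'_{c+1}$ and $p'_c\le q'_c$. Moreover $p_l=q'_l<p'_l=q_l$ for $l<c$, whereas $q_c=p'_c\le p'_{c+1}=p_c$. Hence $(P,Q)$ first fails to be standard at the index $c$, and the two constructions are mutually inverse.
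\end{proof}

\section{Coordinate ring}\label{sec:ring}

Split $\{1,\dots,N\}$ into $I=\{1,\dots,m\}$ and $J=\{m+1,\dots,N\}$, and let $A$ be the subalgebra of $S$ with generators
\begin{equation}\label{gens}
a_ia_j\quad\text{and}\quad[i,j]\qquad(i\in I,\ j\in J).
\end{equation}
These are quadratic forms, so $A=\bigoplus_{d\ge0}A_d$, where $A_d$ is spanned by the products of $d$ generators.

\begin{lemma}\label{param}
The graded algebras $R/\Inot$ and $A$ are isomorphic.
\end{lemma}

\begin{proof}
Let $X=uv^{\T}\ne0$. Then $(X,Y)$ is a jet if and only if $Y=\dot uv^{\T}+u\dot v^{\T}$ for some $\dot u\in\F^m$ and $\dot v\in\F^n$. Indeed, after changing bases we may take $u$ and $v$ to be the first unit vectors, and then both conditions say that $Y$ vanishes outside its first row and first column. Hence $Z_0$ is the closure of the image of the dense open set $\{u\ne0,\ v\ne0\}$ of $\Aff^{2N}$ under the map
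$$
(u,\dot u,v,\dot v)\longmapsto(uv^{\T},\ \dot uv^{\T}+u\dot v^{\T}).
$$
So $\Inot$ is the kernel of the pullback along this map. In the coordinates $u_i=a_i$, $\dot u_i=-b_i$, $v_j=a_{m+j}$, $\dot v_j=b_{m+j}$, the pullback sends $x_{i,j}$ to $a_ia_{m+j}$ and $y_{i,j}$ to $[i,m+j]$.
\end{proof}

Let $M_d$ denote the set of multisets made up of $d$ elements of $I$ and $d$ elements of~$J$.

\begin{proposition}\label{balanced}
For every $d\ge0$, we have $A_d=\bigoplus_{\mu\in M_d}G_\mu$.
\end{proposition}

\begin{proof}
A product of $d$ generators \eqref{gens} is a bracket monomial with content in $M_d$. Conversely, let $F$ be a bracket monomial with content in $M_d$. We show that $F\in A_d$ by induction on $d$, the case $d=0$ being trivial. For $d>0$ it suffices to write $F$ as a linear combination of bracket monomials of the same content, each having a generator as a factor, because the cofactors then have content in $M_{d-1}$.

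If $F$ has a factor $[i,j]$ with $i\in I$ and $j\in J$, there is nothing to do. Otherwise, since its content meets both $I$ and $J$, it has factors $[i,q]$ and $[j,s]$ with
$$
i\in I,\quad q\in I\cup\{N+1\},\qquad j\in J,\quad s\in J\cup\{N+1\}.
$$
If $q=s=N+1$, their product is the generator $a_ia_j$. If not, apply \eqref{plucker}:
$$
[i,q][j,s]=[i,j][q,s]-[i,s][q,j].
$$
The first term contains the generator $[i,j]$. The second contains the generator $[i,s]$ if $s\in J$, and the generator $[q,j]$ if $q\in I$.
\end{proof}

\section{Hilbert series}\label{sec:hilb}

The theorem of Ghorpade, Jonov and Sethuraman can now be read off.

\begin{theorem}\label{main}
The Hilbert series of $R/\Inot$ is the square of that of $\ztwo$. Explicitly,
$$
\sum_{d\ge0}\dim_{\F}(R/\Inot)_d\,z^d
=\left(\frac{\sum_{e=0}^{m-1}\binom{m-1}{e}\binom{n-1}{e}z^e}{(1-z)^{m+n-1}}\right)^{2}.
$$
\end{theorem}

\begin{proof}
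By Lemma~\ref{param}, Proposition~\ref{balanced} and Lemma~\ref{basis}, the dimension of $(R/\Inot)_d$ is the number of standard arrays with content in $M_d$. By Lemma~\ref{count}, this is the number of pairs $(P,Q)$ of $d$-element multisets that together have $d$ elements in $I$ and $d$ in $J$.

Suppose that $P$ has $s$ elements in $I$. Then $P$ has $d-s$ elements in $J$, while $Q$ has $d-s$ in $I$ and $s$ in $J$, and these four multisets are otherwise arbitrary. By \eqref{base}, the two of size $s$ can be chosen in $h(s)$ ways and the two of size $d-s$ in $h(d-s)$ ways. Therefore
$$
\dim_{\F}(R/\Inot)_d=\sum_{s=0}^dh(s)h(d-s),
$$
which is the coefficient of $z^d$ in $H(z)^2$. Lemma~\ref{euler} gives the explicit form.
\end{proof}

The multiplicity formula of \cite{GJS} is an immediate consequence.

\begin{corollary}
The ring $R/\Inot$ has dimension $2(m+n-1)$ and multiplicity $\binom{m+n-2}{m-1}^2$.
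\end{corollary}

\begin{proof}
Evaluate the numerator in Theorem~\ref{main} at $z=1$ by Vandermonde's identity.
\end{proof}

The other applications in \cite{GJS} depend on Jonov's theorem \cite{Jonov} that $R/\Inot$ is Cohen--Macaulay. Our basis yields this as well, once we quote the following general fact \cite[Cor.~2.3]{CHV}: if the leading monomials of the elements of a subalgebra of a polynomial ring span a finitely generated normal algebra, then the subalgebra is normal and Cohen--Macaulay.

\begin{corollary}\label{CM}
The ring $R/\Inot$ is a normal Cohen--Macaulay domain.
\end{corollary}

\begin{proof}
The basis elements $[P,Q]$ of $A$ have distinct leading monomials, so these are all the leading monomials of elements of $A$. Let $\alpha_p$ and $\beta_p$ be the multiplicities of $p$ in $P$ and in $Q$. The array $(P,Q)$ is standard, with content in some $M_d$, exactly when
$$
\sum_{l\le p}\beta_l\le\sum_{l<p}\alpha_l\quad(1\le p\le N)
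\qquad\text{and}\qquad
\sum_{i\in I}(\alpha_i+\beta_i)=\sum_{j\in J}(\alpha_j+\beta_j).
$$
The exponents of the leading monomials $a^\alpha b^\beta$ are thus the lattice points of a rational polyhedral cone. By Gordan's lemma \cite[\S6.1]{BH}, these monomials span a finitely generated normal algebra.
\end{proof}

Finally, recall that the $a$-invariant of a standard graded Cohen--Macaulay algebra is the degree of its Hilbert series as a rational function \cite[\S4.4]{BH}. If the algebra is also a domain, then by Stanley's theorem \cite[Thm.~4.4]{Sta} it is Gorenstein exactly when the numerator of this series, in lowest terms, is palindromic.

\begin{corollary}
The ring $R/\Inot$ has $a$-invariant $-2n$, and it is Gorenstein precisely when $m=n$.
\end{corollary}

\begin{proof}
By Corollary~\ref{CM}, both criteria apply. The series in Theorem~\ref{main} has degree $2(m-1)-2(m+n-1)=-2n$. Its numerator has constant term $1$ and leading coefficient $\binom{n-1}{m-1}^2$, so it is not palindromic when $2\le m<n$. When $m=n$, it is the square of the palindromic polynomial $\sum_e\binom{m-1}{e}^2z^e$.
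\end{proof}

\end{document}
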